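\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\Lee}{Lee}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introreal}{Theorem~\ref{realization}}
\newtheorem*{introfour}{Theorem~\ref{four}}
\newtheorem*{introgrowth}{Corollary~\ref{growth}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Annular Rasmussen invariants: Realization and the shapes of 4-braids}
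\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which functions are annular Rasmussen invariants $d_t$ of braid closures: every piecewise linear function allowed by the integrality and parity of the gradings occurs. The proof rests on a cabling formula that produces a braid with a single corner at any prescribed rational value of $t$. For fixed braid index we prove a new restriction on $d_t$ and show that 4-braids have exactly six shapes. The number of shapes of $n$-braids grows faster than any polynomial in $n$.
\end{abstract}

\section{Introduction}

Lee's deformation~\cite{Lee} of Khovanov homology~\cite{Kh} carries a filtration, from which Rasmussen extracted the invariant $s$~\cite{Ras,BW}. When the link lies in a thickened annulus there is a second filtration, which comes from the annular grading of~\cite{APS,Rob}. Grigsby, Licata and Wehrli~\cite{GLW} interpolated between the two and obtained a piecewise linear function $d_t(L)$, the annular Rasmussen invariant. It is determined by its values on $[0,1]$. For a braid closure it runs from $s-1$ at $t=0$ to the writhe $w$ at $t=1$, and it gives information about quasipositivity and right-veering.

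Call the function $d_t(\widehat\beta)-w(\beta)$ on $[0,1]$ the \emph{shape} of the braid $\beta$. Martin~\cite{Mar} proved that $n$-braids have finitely many shapes, by producing a finite list of candidates. For $n=3,4,5$ the list has $3$, $7$ and $18$ entries. This leaves open which candidates occur. As far as we know, the only shapes previously known not to be affine came from a few computer calculations in~\cite{GLW} and from split unions.

Our main result identifies the functions that occur. Call $f:[0,1]\to\mathbb R$ \emph{admissible} if it is continuous and has finitely many affine pieces $A_i+B_it$, where the $A_i$ are integers of one parity and the $B_i$ are integers of one parity.

\begin{introreal}
A function on $[0,1]$ is the $d_t$ invariant of a braid closure if and only if it is admissible.
\end{introreal}

\begin{rem}
The $d_t$ invariant of any oriented annular link is admissible, so it is also the $d_t$ invariant of a braid closure. The theorem also shows that these functions form a group under addition, although mirroring does not negate $d_t$.
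\end{rem}

The basic examples are satellites of the stabilized unknot $\sigma_1^{-1}\cdots\sigma_{q-1}^{-1}$. They are unknots or unlinks in $S^3$. Theorem~\ref{formula} gives, for a wide range of integers $q,n,m$, a braid on $qn$ strands with shape
\[
(qn-2)(1-t)+\min\{0,\;q(n-1)t-2m\}.
\]

At fixed braid index we prove a new restriction, Proposition~\ref{gap}, which shortens Martin's lists. For four strands the result is sharp.

\begin{introfour}
The shapes of 4-braids are exactly $4t-4$, $2t-2$, $0$, $2-2t$,
\[
\min\{2t,\,2-2t\}\qquad\text{and}\qquad\min\{2t-2,\,\max\{-2t,\,4t-4\}\}.
\]
There are at most $13$ shapes of 5-braids.
\end{introfour}

\begin{introgrowth}
There are constants $c,C>0$ such that, for all $n\geq2$, the number of shapes of $n$-braids lies between $\exp(cn^{2/3})$ and $\exp(Cn^2)$.
\end{introgrowth}

\begin{rem}
We thus determine the set of shapes for $n\leq4$, and the union of these sets over all $n$. We do not determine the set for any single $n\geq5$, or its exact rate of growth.
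\end{rem}

Several ingredients come from earlier work. The partial invariants of Section~\ref{fixed} were suggested by Wehrli, as recorded in~\cite{Mar}, and the enumeration there refines Martin's. The use of a valuation ring imitates the $t$-modified complexes of~\cite{OSS}. The action of Temperley--Lieb diagrams on the homology of cables is due to Grigsby, Licata and Wehrli~\cite{SW} and, with dots, to Hogancamp, Rose and Wedrich~\cite{HRW}. We fix its signs using Lee homology, an idea found in~\cite{Sano}. Extreme homological degrees of torus links and cables in $S^3$ have been studied by related inductions in~\cite{Sto,Tag,Ren,RW}.

Section~\ref{background} collects the facts that we use. Section~\ref{fixed} treats fixed braid index and proves Theorem~\ref{four}. Section~\ref{cabling} proves the cabling formula. In Section~\ref{computation} we evaluate it on two families of patterns and deduce Theorem~\ref{realization} and Corollary~\ref{growth}.

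\section{Background}\label{background}

\subsection{The annular Khovanov--Lee complex}

We use complex coefficients. The Lee complex $C(D)$ of an annular diagram $D$ is spanned by complete resolutions whose circles are labeled $v_+=1$ or $v_-=X$, where $X^2=1$. A generator has a homological grading, a quantum grading $j$, and an annular grading $k$, which is the signed count of the labels on essential circles. Both $j$ and $j-2k$ define filtrations, and hence so does $j_t=j-tk$ for $t\in[0,2]$. For a homology class $c$, let $\gr_t(c)$ be the largest $j_t$-filtration level of a representative.

Lee homology has a basis of classes $\fs_o$ indexed by orientations, and $d_t=\gr_t(\fs_o)$. Reversing all orientations does not change $d_t$. Braid closures carry the braid orientation $o$, with reverse $\bar o$.

The function $d_t$ is a maximum of minima of the finitely many functions $j-tk$ given by generators. All generators have the same $j$ modulo $2$ and the same $k$ modulo $2$. Therefore $d_t$ is admissible. For an $n$-braid of writhe $w$ we have $j\equiv w+n$ and $k\equiv n$.

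\begin{prop}[\cite{GLW,Mar}]\label{basic}
For the closure of an $n$-braid of writhe $w$ we have $d_0=s-1$ and $d_1=w$, and the slopes of $d_t$ on $[0,1]$ lie in $[2-n,n]$. If the braid is quasipositive then $d_t=w-n+nt$. If $n\leq3$ then $d_t$ is affine. Finally, $d_t$ is additive under split union of braids.
\end{prop}

\begin{prop}[\cite{BN,SW,GLW,Ras}]\label{cobordism}
An annular link cobordism $W$ induces a chain map that is filtered of degree $\chi(W)$ for both $j$ and $j-2k$. Up to sign and filtered homotopy it depends only on the annular isotopy class of $W$. Bar-Natan's local relations, including neck cutting, hold up to the signs of their terms. If $W$ has no closed components, then $\fs_o$ is sent to a combination, with nonzero coefficients, of the Lee generators induced by the orientations of $W$ that extend $o$.
\end{prop}

The part of the differential preserving $j$ and $k$ defines annular Khovanov homology $\AKh$. Let $V_\lambda$ be the irreducible $\sltwo$-representation of dimension $\lambda+1$, and let $V=V_1$.

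\begin{prop}[\cite{SW}]\label{sl2}
The annular Khovanov complex is a complex of $\sltwo$-representations in which each essential circle contributes a factor $V$. Morphisms of annular Bar-Natan complexes induce equivariant maps. The closure of $\sigma_1\cdots\sigma_r\in B_{r+1}$ has $\AKh$ supported in homological degrees $0$ and $1$. Dually, its mirror has $\AKh$ supported in degrees $-1$ and $0$.
\end{prop}

\subsection{A complex over a valuation ring}\label{valuation}

By continuity it suffices to compute $d_t$ for rational $t\in(0,1)$. Fix such a $t$, with denominator $e$. Let $\cO=\C[[\pi^{1/e}]]$, with maximal ideal $\fm$ and fraction field $\K$. Put
\[
y=\pi^{2t},\qquad \eps=\pi^{2-2t}.
\]
Let $C_t(D)\subset C(D)\otimes\K$ be the $\cO$-span of the elements $\pi^{-j_t(g)}g$, where $g$ runs over the generators. This is a complex of free $\cO$-modules whose reduction modulo $\fm$ is the annular Khovanov complex. Its homology modulo torsion is a lattice in $\Lee(D)\otimes\K$, and for $0\neq c\in\Lee(D)$,
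\begin{equation}\label{div}
\gr_t(c)=\max\{a:\pi^{-a}c\text{ lies in this lattice}\}.
\end{equation}
Whenever a cobordism $W$ acts on $C_t$, we multiply its map by $\pi^{-\chi(W)}$. Likewise a dot acts as $\pi^2X$. These maps preserve the complexes $C_t$.

\section{Shapes at a fixed braid index}\label{fixed}

Let $\beta$ be an $n$-braid of writhe $w$. Its Lee complex splits as $C_+\oplus C_-$, where $C_+$ is spanned by the generators with $j\equiv w-n\pmod 4$ and $C_-$ by the others. Write $\fs_o=\fs_++\fs_-$ accordingly. Both summands are nonzero in homology~\cite[Lemma~3.5]{Ras}. The \emph{partial invariants} $d_t^\pm=\gr_t(\fs_\pm)$ satisfy $d_t=\min\{d_t^+,d_t^-\}$.

If the closure is a knot $K$, each of $C_\pm$ has one-dimensional homology. The complex of the mirror $\overline K$ is dual to that of $K$. So the partial invariants of $\overline K$ are $-d_t^\pm(K)$ in some order, and
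\begin{equation}\label{mirror}
d_t(\overline K)=-\max\{d_t^+(K),d_t^-(K)\}=-\max\{\gr_t(c):0\neq c\in\Lee(K)\}.
\end{equation}

\begin{prop}\label{gap}
Every braid closure satisfies $|d_t^+-d_t^-|\leq2(1-t)$ for $t\in[0,1]$.
\end{prop}

\begin{proof}
Number the essential circles of each resolution from the outside. Let $H$ be the alternating sum of the operators that multiply by $X$ on these circles.

The operator $H$ commutes with every saddle map. This is clear for saddles that preserve the number of essential circles. Any other saddle merges two consecutive essential circles into a trivial circle, or does the reverse. The difference of their two operators is killed by the merge and kills the image of the split, and the signs of the other circles do not change.

The labels of $\fs_o$ alternate between the two eigenvectors of $X$, so $H\fs_o=\pm n\fs_o$. Each term of $H$ changes $(j,k)$ by $\pm(2,2)$. Thus $H$ sends each of $\fs_\pm$ to a nonzero multiple of the other, and lowers $j_t$ by at most $2(1-t)$.
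\end{proof}

\begin{thm}\label{four}
The shapes of 4-braids are exactly $4t-4$, $2t-2$, $0$, $2-2t$,
\[
\min\{2t,\,2-2t\}\qquad\text{and}\qquad\min\{2t-2,\,\max\{-2t,\,4t-4\}\}.
\]
There are at most $13$ shapes of 5-braids.
\end{thm}

\begin{proof}
Put $u=1-t$ and $G_\pm(u)=(d_t^\pm-w+nu)/2$. Propositions~\ref{basic} and~\ref{gap} give $G_\pm(0)=0$ and $|G_+-G_-|\leq u$. Each piece of $G_\pm$ lies on the line $(j-k-w)/2+u(k+n)/2$ of a generator. This line has integer coefficients and slope in $[0,n]$. Its value at $u=1$ is even for $G_+$ and odd for $G_-$. There is only one generator with $k=-n$ and one with $k=n$, so the only lines of slopes $0$ and $n$ are $0$ and $nu$. Since $0\leq G_\pm\leq nu$, any other line that occurs has value in $[1,n-1]$ at $u=1$.

Let $n=4$. No two of the odd lines cross in $(0,1)$. The only crossings of even lines are those of $0$ with $3u-1$ and of $4u$ with $1+u$. Hence $G_-$ is $u$ or $3u$, and $G_+$ is one of
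\[
0,\quad\max\{0,3u-1\},\quad 2u,\quad\min\{4u,1+u\},\quad4u.
\]
The bound $|G_+-G_-|\leq u$ allows only the first three when $G_-=u$, and only the last three when $G_-=3u$. These six pairs give the six stated shapes.

Let $n=5$. The line $4u-2$ gives one more even crossing, so $G_+$ is one of
\[
0,\quad\max\{0,3u-1\},\quad\max\{0,4u-2\},\quad2u,\quad\min\{4u,1+u\},\quad4u.
\]
By symmetry $5u-G_-$ belongs to the same list. For these six choices of $G_+$, the bound $|G_+-G_-|\leq u$ leaves respectively $1,2,1,3,2,4$ choices of $G_-$. The total is $13$.

It remains to realize the six shapes. The braids $\sigma_1^{\pm1}\sigma_2^{\pm1}\sqcup\mathrm{id}_1$ have the shapes $4t-4$, $2t-2$ and $0$, by Proposition~\ref{basic}. The shape of $\sigma_1^{-1}\sigma_2^{-1}\sigma_3^{-1}$ has value $2$ at $t=0$, so it is $2-2t$. Now consider the braid of writhe $-2$
\[
\beta=\sigma_2^{-1}\sigma_3^{-1}\,(\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{-1})\,\sigma_1^2\sigma_3^2
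=(\sigma_3^{-1}\sigma_2^{-1}\sigma_3)\,(\sigma_3^{-2}\sigma_1^{-2}\sigma_2^{-1}\sigma_1^2\sigma_3^2).
\]
The second expression gives an annular cobordism with two saddles from the trivial 4-braid closure to $\widehat\beta$. The link $\widehat\beta$ has two components, one of which is the first strand. It bounds two disjoint disks in $B^4$, so its linking number is zero and $d_0(\widehat\beta)=-2$.

Let $o'$ be the orientation that agrees with $o$ only on the first strand. On the trivial braid closure, label the first circle as in $\fs_o$ and the others by $v_+$. This class has filtration level $2-2t$. Its image is $a\fs_o+b\fs_{o'}$ with $a\neq0$, and has level at least $-2t$.

Let $E_1$ be the cup-cap tangle on the first two strands. It absorbs both $\sigma_1^2$ and $\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{-1}$, so $\beta E_1$ is isotopic to $\sigma_2^{-1}E_1\sigma_3$. Retracting the cup and cap around the annulus and removing a kink turns its closure into the 2-braid closure $\widehat{\sigma_1}$, which has $d_t=2t-1$. The saddle from this knot to $\widehat\beta$ shows that $\gr_t(\fs_{o'})\geq2t-2$. Therefore $d_t(\widehat\beta)\geq\min\{-2t,2t-2\}$. The only shape on our list consistent with this and with $d_0=-2$ is $\min\{2t,2-2t\}$.

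Finally let $K$ be the closure of $\beta\sigma_1$, which is a knot. Up to quantum shifts, $C_t(K)$ is the cone of a saddle map $C_t(\widehat\beta)\to C_t(\widehat{\sigma_1})$. The target has no homological shift, since the map is nonzero on Lee homology. The complex $C_t(\widehat{\sigma_1})$ vanishes in negative degrees, so its $H^0$ is torsion-free. Hence every class in $H^0C_t(\widehat\beta)$ that represents a multiple of $\fs_o$ maps to zero, and lifts to $H^0C_t(K)$. The projection from $K$ to $\widehat\beta$ preserves $\fs_o$ and $\fs_{\bar o}$, so \eqref{div} gives $d_t(K)=d_t(\widehat\beta)+1$.

Thus one partial invariant of $K$ is not affine, and the same holds for $\overline K$. By the list of six pairs, the shape of $\overline K$ is not affine. Since $s(\overline K)=0$ and $w(\overline K)=1$, its value at $t=0$ is $-2$. So it is the last shape.
\end{proof}

\section{A cabling formula}\label{cabling}

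Fix $q\geq2$, and fix $t$ as in Section~\ref{valuation}. Let $T$ be the closure of $\sigma_1^{-1}\cdots\sigma_{q-1}^{-1}\in B_q$. For an annular link $P$, let $ZP$ be the satellite with pattern $P$ and companion $T$, using the zero framing of the unknot $T\subset S^3$. Then $ZP$ is isotopic to $P$ in $S^3$. If $P$ is the closure of an $n$-braid, then $ZP$ is the closure of a $qn$-braid and
\begin{equation}\label{writhe}
w(ZP)=w(P)-(q-1)n.
\end{equation}

We draw $ZP$ by inserting the braid into the blackboard cable of a writhe zero diagram of $T$. For every orientation of the cable strands, half of the crossings outside the braid are positive. So resolving the crossings of $P$ filters $C_t(ZP)$ with subquotients $C_t(Z\Gamma)$, where $\Gamma$ runs over the resolutions of $P$. Each appears with the same shifts as $\Gamma$ has in $C(P)$.

\subsection{Dotted modules}

Let $U_n$ consist of $n$ parallel essential circles. Write
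\[
\Lee(U_n)=\C[z_1,\dots,z_n]/(z_i^2-1)=V^{\otimes n}.
\]
Here $z_i$ is $\pm X$ on the $i$-th circle, with signs chosen so that $\fs_o$ is a multiple of $\prod(1+z_i)$. Define three kinds of operators on the spaces $\Lee(U_n)\otimes\K$. The cup $\cup_i$ inserts two variables and multiplies by $z_i-z_{i+1}$. The cap $\cap_i$ sets $z_i=z$, $z_{i+1}=-z$ and takes the coefficient of $z$. The dot $X_i$ multiplies by $\pi^2z_i$. Up to sign, $\cup_i$ and $\cap_i$ are induced by annuli joining adjacent circles. Operators on disjoint strands commute, and with $e_i=\cup_i\cap_i$ we have
\begin{equation}\label{relations}
\begin{gathered}
\cap_{i\pm1}\cup_i=-1,\qquad\cap_i\cup_i=2,\qquad\cap_iX_i\cup_i=0,\qquad X_i^2=\pi^4,\\
(X_i+X_{i+1})\cup_i=0,\qquad\cap_i(X_i+X_{i+1})=0,\qquad X_i-X_{i+1}=X_ie_i+e_iX_i.
\end{gathered}
\end{equation}

A \emph{dotted module} $F$ is a sequence of $\cO$-modules $F_n$ with operators satisfying these relations. This is a module over the dotted Temperley--Lieb category of~\cite{Rus,HRW}, with a change of sign conventions.

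By classical invariant theory, the undotted operators and relations present the category of the $\sltwo$-representations $V^{\otimes n}$. Hence $F(W)$ makes sense for every summand $W$ of $V^{\otimes n}$, and
\begin{equation}\label{isotypic}
F(W)=\bigoplus_\lambda\Hom_{\sltwo}(V_\lambda,W)\otimes F(V_\lambda).
\end{equation}
The symmetric group $S_n$ acts on $F_n$, with transpositions $1-e_i$, and $F(V_n)$ is the invariant part. Permutations carry cups along with their strands. They do the same for dots, since \eqref{relations} gives $(1-e_i)X_i(1-e_i)=X_{i+1}$.

For an annular diagram $P$, replace each trivial circle in its cube of resolutions by two summands, indexed by the labels $1$ and $X$. The nonzero matrix entries of the differential are then, up to sign,
\begin{equation}\label{entries}
1,\quad\cup_i,\quad\cap_i,\qquad\text{and}\qquad\pi^4,\quad X_i,\quad X_i\cup_i,\quad\cap_iX_i.
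\end{equation}
Substituting $F_\kappa$ for $U_\kappa$ gives a complex $F(P)$.

\begin{lem}\label{exact}
If $\AKh^p(P)=0$, then $H^p(F(P))=0$ for every dotted module $F$.
\end{lem}

\begin{proof}
Filter $F(P)$ by the $j_1$-shifts of its summands. The associated graded differential $\partial$ retains only the first three kinds of entries in \eqref{entries}. Evaluated on the spaces $V^{\otimes\kappa}$, it is the annular Khovanov differential. By semisimplicity there are equivariant maps $h$ with $\partial h+h\partial=1$ in degree $p$. This is an identity between matrices of undotted diagrams, so it also holds in $F$.
\end{proof}

Put $H^i_n=H^iC_t(ZU_n)$ and $\Lambda_n=H^0_n/\text{torsion}$. Since $ZU_n$ is an unlink, $H_n^i$ is torsion for $i\neq0$. An isotopy in $S^3$ from the framed knot $T$ to the core circle identifies $\Lee(Z\Gamma)$ with $\Lee(\Gamma)$ for every crossingless $\Gamma$. In this way $\Lambda_n$ becomes a lattice in $\Lee(U_n)\otimes\K$.

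\begin{lem}\label{module}
Each $H^i$ is a dotted module, and $\Lambda$ is a submodule of $\Lee(U_\bullet)\otimes\K$. The spectral sequence of the above filtration of $C_t(ZP)$ has $E_2^{p,i}=H^p(H^i(P))$.
\end{lem}

\begin{proof}
A cobordism $W$ between crossingless diagrams, embedded in the product of the annulus with an interval, gives an annular link cobordism $ZW$. By functoriality in $S^3$, the maps of $W$ and $ZW$ on Lee homology agree up to sign. Define $\cup_i,\cap_i,X_i$ on $H^*$ using the cobordisms $ZW$ and dots, with the signs that make them induce the operators above on Lee homology.

Each defining relation comes from an isotopy or from Bar-Natan's local relations. So by Proposition~\ref{cobordism}, $\cap_i\cup_i$ and $\cap_iX_i\cup_i$ are scalars, and the other relations hold up to the signs of their terms. Lee homology determines the scalars. It also determines the signs, because on Lee homology the terms of each relation satisfy exactly one linear dependence.

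In the same way, each edge map on the $E_1$ page has the entries \eqref{entries} of the corresponding edge of $H^i(P)$, up to one overall sign for the edge. On Lee homology the squares of both cubes anticommute and have nonzero composites. The signs therefore form a cocycle on the cube, and can be absorbed at the vertices.
\end{proof}

\subsection{The top homology of the parallel cables}

Let $S$ be the cobordism from $U_q$ to $T$ that adds the $q-1$ crossings by saddles. Capping off $U_q$ turns $S$ into a disk, so $S$ has a normal framing that restricts to the zero framing on every boundary circle. Taking $n$ parallel copies gives a cobordism from $U_{qn}$ to $ZU_n$ of Euler characteristic $-(q-1)n$. Let
\[
\Phi_n:C_t(U_{qn})\longrightarrow H_n^0
\]
be its map. With $\xi_i=\eps z_i$, we have $X_i=y\xi_i$ and $C_t(U_{qn})=\pi^{-qn(1-t)}\cO[\xi_1,\dots,\xi_{qn}]$.

\begin{prop}\label{generation}
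We have $H^i_n=0$ for $i>0$. The module $H^0_n$ is the sum of the images of $\Phi_n$ and of the operators $\cup_i$ and $X_i\cup_i$ on $H^0_{n-2}$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $P$ be the closure of $q-1$ negative full twists on $n$ strands. Then $L=ZP$ is the blackboard cable of the standard diagram of $T$. It is therefore the closure of a negative braid in which every generator occurs. So $H^iC_t(L)=0$ for $i>0$, and
\[
H^0C_t(L)\otimes\cO/\fm=\AKh^0(L)=V^{\otimes qn}\Big/\sum_i\operatorname{im}\cup_i=V_{qn}.
\]

The oriented resolution of $P$ gives a subcomplex $C_t(ZU_n)$ of $C_t(ZP)$. Every other resolution lies in negative homological degree and has at most $n-2$ essential circles. By induction the quotient complex has no homology in degrees $\geq0$. Moreover, its $H^{-1}$ is generated by the modules $H^0C_t(Z\Gamma)$ for the resolutions $\Gamma$ in degree $-1$. Each of these $\Gamma$ is $U_{n-2}$ together with a trivial circle, and its saddle to $U_n$ has entries $\pm\cup_i$ and $\pm X_i\cup_i$. The long exact sequence now gives $H^i_n=0$ for $i>0$, and
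\[
H^0_n\Big/\sum_i(\operatorname{im}\cup_i+\operatorname{im}X_i\cup_i)\cong H^0C_t(L).
\]

It remains to show that the composite $\Psi:C_t(U_{qn})\to H^0_n\to H^0C_t(L)$ is onto. The underlying map of Lee complexes is filtered of degree $w(L)$ and sends $\fs_o$ to a nonzero multiple of $\fs_o$ in homology. Its part of $(j,k)$-degree $(w(L),0)$ induces an equivariant map $\Psi_0:V^{\otimes qn}\to\AKh^0(L)$, which is the reduction of $\Psi$ modulo $\fm$. All of $C(U_{qn})$ has $j_1=0$. If $\Psi_0$ were zero, the image of $\fs_o$ would be homologous to a cycle with $j_1>w(L)$, contradicting $d_1(L)=w(L)$. Since $V_{qn}$ is irreducible, $\Psi_0$ is onto. Nakayama's lemma finishes the proof.
\end{proof}

\begin{cor}\label{lattice}
We have $\Lambda_n=\pi^{n(qt-1)}\mathcal L_n$, where $\mathcal L_n$ is the $\cO$-span of all products of factors
\[
\xi_a,\qquad\frac{\xi_a-\xi_b}{y^{q-1}},\qquad\frac{\xi_a(\xi_a-\xi_b)}{y^{q-2}}
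\]
in which distinct factors involve disjoint sets of indices. The empty product is included.
\end{cor}

\begin{proof}
By Proposition~\ref{cobordism}, the map on Lee homology underlying $\Phi_n$ identifies the $q$ variables on each copy of $S$ and multiplies the result by the image of $1$, which is nonzero. That image has quantum filtration at least $qn-(q-1)n=n$, so it is a constant. Hence the image of $\Phi_n$ in $\Lambda_n$ is $\pi^{n(qt-1)}\cO[\xi_1,\dots,\xi_n]$.

After removing the factors $\pi^{n(qt-1)}$, the operator $\cup_i$ becomes multiplication by $\pi^{2-2qt}(z_i-z_{i+1})=(\xi_i-\xi_{i+1})/y^{q-1}$. The result follows from Proposition~\ref{generation} by induction, since $\Lambda_n$ is $S_n$-invariant.
\end{proof}

\subsection{Patterns with positive crossings}

To allow positive crossings in the pattern we must control the torsion of $H^0$. Let
\[
g_n=\Phi_n(\pi^{-qn(1-t)}),\qquad g_n'=\Phi_n(\pi^{-qn(1-t)}\xi_1)\quad(n\geq1),
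\]
where the first circle of $U_{qn}$ lies on the first copy of $S$. Let $g_0=1$.

\begin{lem}\label{split}
The quotient map $H^0\to\Lambda$ splits as a map of dotted modules. A basis of $\Lambda(V_n)$ is obtained from the elements $g_\kappa,g'_\kappa$, for $\kappa=n,n-2,\dots$, by applying $(n-\kappa)/2$ dotted cups and symmetrizing.
\end{lem}

\begin{proof}
Let $\Lambda'\subset H^0$ be the dotted submodule generated by all $g_\kappa$ and $g'_\kappa$. It maps onto $\Lambda$. Indeed, the identity $\xi_a\xi_b=\eps^2-\xi_a(\xi_a-\xi_b)$ reduces any monomial to one of degree at most one, modulo permutations of images of dotted cups. So surjectivity follows by induction from Corollary~\ref{lattice}.

Sliding a dot along $S$ gives $X_1g_\kappa=yg'_\kappa$ and $X_1g'_\kappa=y\eps^2g_\kappa$. Next consider two adjacent copies of $S$ joined by an annulus at their outgoing ends. This surface is obtained from $q$ annuli joining their incoming circles by attaching $q-1$ tubes, one for each saddle of $S$. Cut these necks. We find that $\cap_i\Phi_\kappa$ and $\cap_iX_i\Phi_\kappa$ are each given by applying an $\cO$-linear functional to the tensor factors of those $2q$ circles and then applying $\Phi_{\kappa-2}$. Hence a cap, dotted or not, sends $g_\kappa$ and $g'_\kappa$ into the span of $g_{\kappa-2}$ and $g'_{\kappa-2}$.

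By \eqref{relations}, any word in the operators is a multiple of a crossingless diagram without circles and with at most one dot on each arc. Apply such a diagram to $g_\kappa$ or $g_\kappa'$. If it has a cap, we can lower $\kappa$. The last relation in \eqref{relations} moves a dot from any through strand to the first one, modulo diagrams with caps, and there the dot can be removed. By induction on $\kappa$, the module $\Lambda'_n$ is spanned by elements obtained from $g_\kappa$ and $g'_\kappa$ using only cups and dotted cups.

Symmetrization kills an undotted cup, and makes the positions of the dotted cups irrelevant. So $\Lambda'(V_n)$ is spanned by the $n+1$ elements in the statement. It maps onto $\Lambda(V_n)$, which is free of rank $n+1$, so this map is an isomorphism. By \eqref{isotypic}, $\Lambda'\to\Lambda$ is an isomorphism.
\end{proof}

\begin{thm}\label{cablingformula}
Let $P$ be the closure of an $n$-braid with $\AKh^p(P)=0$ for all $p\geq2$. Then
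\[
H^0C_t(ZP)/\mathrm{torsion}\;\cong\;H^0(\Lambda(P))/\mathrm{torsion}.
\]
On the right the oriented resolution contributes the lattice $\pi^{-w(P)}\Lambda_n$, and $\fs_o$ corresponds to a nonzero complex multiple of $\prod(1+z_i)$.
\end{thm}

\begin{proof}
Consider the spectral sequence of Lemma~\ref{module}. Its terms $E_2^{p,i}$ vanish for $i>0$ by Proposition~\ref{generation}, vanish for $p\geq2$ by Lemma~\ref{exact}, and are torsion for $i<0$. So $E_2^{0,0}$ survives, and $H^0C_t(ZP)$ maps onto it with torsion kernel. By Lemma~\ref{split}, $E_2^{0,0}$ is the direct sum of $H^0(\Lambda(P))$ and a torsion module. The cycle $\fs_o$ of $ZP$ lies over the oriented resolution of $P$, where it is the cycle $\fs_o$ of $ZU_n$.
\end{proof}

\section{Computation of $d_t$ and realization}\label{computation}

Let $1\leq N\leq m$ and $n=m+N$. Let $P^-$ and $P^+$ be the closures of the $n$-braids
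\[
\sigma_{m+1}^{-1}\cdots\sigma_{n-1}^{-1}\qquad\text{and}\qquad\sigma_1\cdots\sigma_m\,\sigma_{m+1}^{-1}\cdots\sigma_{n-1}^{-1}.
\]
In $S^3$, $P^-$ is an unlink with $m+1$ components and $P^+$ is an unknot. The space $\Lee(P^-)\otimes\K$ is obtained from $\Lee(U_n)\otimes\K$ by setting $\xi_{m+1},\dots,\xi_n$ equal to a single variable $\eta$, with $\eta^2=\eps^2$. Let $\mathcal M$ be the image of $\mathcal L_n$ in this quotient. By Theorem~\ref{cablingformula}, the lattice of $ZP^-$ is $\pi^{n(qt-1)-w(P^-)}\mathcal M$.

\subsection{From the link to the knot}

\begin{lem}\label{knot}
The lattice of $ZP^+$ is the intersection of $\pi^{n(qt-1)-w(P^+)}\mathcal M$ with the $\K$-span of $\fs_o$ and $\fs_{\bar o}$.
\end{lem}

\begin{proof}
We first check that $\AKh^p(P^+)=0$ for $p\geq2$, by induction on the number of negative crossings. If there are none, this is Proposition~\ref{sl2}. Otherwise resolve the last crossing. One resolution deletes the last letter and splits off an essential circle. The other, after removal of a kink, deletes the last two letters and two strands, and is shifted down by one degree. The long exact sequence gives the claim, so Theorem~\ref{cablingformula} applies to $P^+$.

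Next let $R$ be the split union of $U_l$ with the closure of $\sigma_1^{-1}\cdots\sigma_{r-1}^{-1}\in B_r$. We claim that the homology of $\Lambda(R)$ is free and lies in degree $0$. We may assume $r\geq2$. Put $W=V^{\otimes l}$. Dividing by the undotted cups symmetrizes the last $r$ strands. So $H^0(\Lambda(R))$ is the cokernel of the symmetrized dotted cup
\[
\phi:\Lambda(W\otimes V_{r-2})\longrightarrow\Lambda(W\otimes V_r).
\]
Viewing $V_r$ as binary forms, $\phi$ multiplies the last factor by a fixed element of $V_2\otimes\K$. It therefore sends the $\lambda$-summand of \eqref{isotypic} into the summands of weight at most $\lambda+2$. The component in weight $\lambda+2$ is a tensor product of two maps. The first multiplies highest weight vectors by the highest weight vector of $V_2$, and is an injective map of complex vector spaces. The second is the symmetrized dotted cup $\Lambda(V_\lambda)\to\Lambda(V_{\lambda+2})$, which sends a basis into a basis by Lemma~\ref{split}. By triangularity, $\phi$ is injective modulo $\fm$. Its cokernel is thus free of rank $2^{l+1}$.

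By Proposition~\ref{sl2} and Lemma~\ref{exact}, the complex $(\Lambda/\fm\Lambda)(R)$ has homology only in degrees $-1$ and $0$. Its Euler characteristic is that of $\Lee(R)$, namely $2^{l+1}$. So its homology in degree $-1$ vanishes too, and the claim follows by Nakayama's lemma.

Now resolve only the positive crossings of $P^+$. Closing up the first $m$ strands leaves some circles and one arc, which passes on one side or the other of the hole of the annulus. In one case we get circles together with the closure of $\sigma_1^{-1}\cdots\sigma_{N-1}^{-1}$. In the other, the first of these negative crossings becomes a negative kink; if $N=1$ there are only circles. Since $\Lambda$ is preserved by the maps of all cobordisms between crossingless diagrams, Bar-Natan's homotopy equivalence removes the kink. By the claim, every one of these partial resolutions has free homology concentrated in degree $0$.

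Hence $H^0(\Lambda(P^+))$ is the kernel of a map from $H^0(\Lambda(P^-))$, shifted by the change in writhe, to a free module. Over $\K$ this kernel is spanned by $\fs_o$ and $\fs_{\bar o}$, which proves the lemma.
\end{proof}

\subsection{A basis for the symmetric part}

The classes that we need are invariant under permutations of $\xi_1,\dots,\xi_m$. Write each element as a polynomial of degree at most one in each of these variables, and then replace all of them by one indeterminate $Q$. This map is $S_m$-invariant, and it is injective on invariants. Let $M$ be the image of $\mathcal M$. By averaging, an invariant element lies in $\mathcal M$ exactly when its image lies in $M$.

Put $D=Q-\eta$ and $D'=Q+\eta$. For $a,b\leq m$, the factors $\xi_a-\xi_b$ and $\xi_a(\xi_a-\xi_b)$ map to $0$ and $-DD'$. The factors $\xi_a-\eta$ and $\xi_a(\xi_a-\eta)$ map to $D$ and $-\eta D$. So by Corollary~\ref{lattice}, $M$ is spanned by the elements
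\begin{equation}\label{gens}
\theta\,Q^cD^r(DD')^s\,y^{-(q-1)r-(q-2)s},\qquad r\leq N,\quad c+r+2s\leq m,
\end{equation}
where $\theta\in\{1,\eta\}$ if $r<N$, and $\theta\in\{1,y\eta\}$ if $r=N$.

For $0\leq d\leq m$ define polynomials $B_d$ and integers $\omega(d),\omega'(d)$ as follows. If $d<N$, let $B_d=D^d$ and $\omega(d)=\omega'(d)=(q-1)d$. If $d=N+2s+c$ with $s\geq 0$ and $c\in\{0,1\}$, let
\[
B_d=Q^cD^N(DD')^s,\qquad\omega(d)=(q-1)N+(q-2)s,\qquad\omega'(d)=\omega(d)-1.
\]
Both $\omega$ and $\omega'$ are nondecreasing.

\begin{lem}\label{basis}
The elements $y^{-\omega(d)}B_d$ and $y^{-\omega'(d)}\eta B_d$, for $0\leq d\leq m$, form a basis of $M$.
\end{lem}

\begin{proof}
They occur in \eqref{gens}, and they are independent because $B_d$ is monic of degree $d$ in $Q$. Let $M'$ be their span. A generator with $r=N$ lies in $M'$, as one sees by substituting $Q^2=DD'+\eps^2$ repeatedly.

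Suppose that $d\leq N$ or that $d-N$ is even. Then $B_d$ divides $B_{d'}$ for all $d'\geq d$. So any multiple of $B_d$ in $\cO[\eta,Q]$ of degree at most $m$ in $Q$ is an $\cO[\eta]$-combination of those $B_{d'}$, and lies in $y^{\omega'(d)}M'$.

Consider a generator with $r<N$. If $r+s<N$, its polynomial part is divisible by $B_{r+s}$, and $\omega'(r+s)\geq(q-1)r+(q-2)s$. If $r+s\geq N$, it is divisible by $B_d$ with $d=N+2(r+s-N)$, and
\[
\omega'(d)=(q-1)r+(q-2)s+(N-r-1)\geq(q-1)r+(q-2)s.
\]
In both cases the generator lies in $M'$.
\end{proof}

\begin{thm}\label{formula}
Let $q\geq2$, $1\leq N\leq m$ and $n=m+N$. Suppose that $q=2$ or that $n$ is odd. Then for $L=ZP^\pm$ and $t\in[0,1]$,
\[
d_t(L)=w(L)+(qn-2)(1-t)+\min\{0,\;q(n-1)t-2m\}.
\]
If moreover $n$ is odd, $m$ is even and $q(n-1)\leq(q+1)m$, then the knot $K=ZP^+$ satisfies $d_t(\overline K)=-d_t(K)-2(1-t)$.
\end{thm}

\begin{proof}
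The hypothesis gives $m+\omega'(m)=q(n-1)/2$. We claim that
\begin{equation}\label{chord}
\omega'(d)\geq\frac dm\,\omega'(m)\qquad(0\leq d\leq m).
\end{equation}
For $d<N$ this holds because $\omega'(m)\leq(q-1)m$. For $d\geq N$ we have
\[
\omega'(d)\geq(q-1)N-1+(q-2)(d-N-1)/2.
\]
The right side is affine in $d$, equals $\omega'(m)$ at $d=m$, and equals $q(N-1)/2\geq0$ at $d=0$. This proves \eqref{chord}.

It follows that the exponent of $\pi$ in $\eps^{m-d}y^{\omega'(d)}$ is smallest at $d=0$ or $d=m$. Its minimum is
\[
\mu=\min\{2m(1-t),\,2\omega'(m)t\}=2m(1-t)+\min\{0,\;q(n-1)t-2m\}.
\]

As polynomials in $Q$ and $\eta$, expand $(D')^m=\sum_dc_d\,\eta^{m-d}B_d$ with $c_d\in\C$. Then $c_m=1$, and setting $Q=\eta$ gives $c_0=2^m$. Since $\eta(\eta+\eps)=\eps(\eta+\eps)$, the class $\fs_o$ maps to a nonzero complex multiple of
\[
\eps^{-m-1}(\eta+\eps)(D')^m=\eps^{-m-1}\sum_dc_d\,\eps^{m-d}(\eta+\eps)B_d.
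\]
By Lemma~\ref{basis}, the largest power of $\pi$ dividing the sum in $M$ is $\pi^\mu$. Equation~\eqref{div} and Lemma~\ref{knot} now give
\[
d_t(L)=\mu-2(m+1)(1-t)-n(qt-1)+w(P^\pm).
\]
By \eqref{writhe} this is the stated formula.

For the last assertion consider the class $\prod_{a\leq m}(z_a+z_n)$. It vanishes unless all the variables are equal, so it is a nonzero combination of $\fs_o$ and $\fs_{\bar o}$. It maps to $\eps^{-m}(D')^m$. We show that $(D')^m\in\pi^\mu M$.

Since $m$ is even, a term with $d$ even is $c_d\eps^{m-d}B_d$, which lies in $\pi^\mu M$ by \eqref{chord}. A term with $d$ odd is $c_d\eps^{m-d-1}\eta B_d$, and for it we need $\omega'(d)\geq(d+1)\omega'(m)/m$. If $d\geq N$, then $d-N$ is even because $N$ is odd, so $\omega'(d)=\omega'(d+1)$ and \eqref{chord} applies. If $d<N$, then $\omega'(d)\geq(q-1)(d+1)/2$, while the hypothesis $q(n-1)\leq(q+1)m$ says that $\omega'(m)/m\leq(q-1)/2$.

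So $\Lee(K)$ has a nonzero class with $\gr_t\geq d_t(K)+2(1-t)$. By Proposition~\ref{gap} no class has larger level, and \eqref{mirror} gives the result.
\end{proof}

\subsection{Realization}

\begin{thm}\label{realization}
A function on $[0,1]$ is the $d_t$ invariant of a braid closure if and only if it is admissible.
\end{thm}

\begin{proof}
Necessity was noted in Section~\ref{background}. Let $\mathcal R$ be the set of $d_t$ invariants of braid closures. It is closed under addition. The trivial 1-braid and the braids $\sigma_1^{-1},\sigma_1^5\in B_2$ and $\sigma_1^{-1}\sigma_2^{-1}\in B_3$ give the functions $t-1$, $-1$, $3+2t$ and $-1-t$. Their sums include $\pm1$ and $\pm t$. So $\mathcal R$ contains every affine function with integer coefficients.

For a reduced fraction $a/b\in(0,1)$ let $h_{a/b}(t)=2\min\{0,bt-a\}$. If an admissible function has a corner at $a/b$, the two adjacent pieces differ by an affine function that has even coefficients and vanishes at $a/b$. Such a function is an integer multiple of $2(bt-a)$. Hence every admissible function is an integral affine function plus an integer combination of the $h_{a/b}$. It suffices to show that the additive monoid
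\[
I=\{l\in\Z:l\,h_{a/b}\in\mathcal R\}
\]
is all of $\Z$.

First, $I$ contains a negative number. Choose $q\geq2$ with $2/(q+1)\leq a/b\leq2/q$, so that $b<qa\leq2b$. Take $m=2qa$ and $n=4b+1$. Then $1\leq N\leq m$ and $q(n-1)\leq(q+1)m$. The mirror statement of Theorem~\ref{formula} gives $-2q\in I$.

Next we find positive elements. If $a/b>1/2$, take $q=2$, $m=a$ and $n=b+1$. Theorem~\ref{formula} gives $1\in I$. If $a/b\leq1/2$, the interval $(b/a,2b/a]$ contains two consecutive integers. For each such integer $q$ take $m=qa$ and $n=2b+1$. Then $1\leq N\leq m$, and Theorem~\ref{formula} gives $q\in I$.

A submonoid of $\Z$ with elements of both signs is a subgroup. In both cases $I$ contains coprime elements, so $I=\Z$.
\end{proof}

\begin{cor}\label{growth}
There are constants $c,C>0$ such that, for all $n\geq2$, the number of shapes of $n$-braids lies between $\exp(cn^{2/3})$ and $\exp(Cn^2)$.
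\end{cor}

\begin{proof}
For a reduced fraction $a/b\in(1/2,1)$, the preceding proof gives a braid on $2(b+1)$ strands whose only corner is at $a/b$. The number of these fractions with $b\leq B$ grows like a positive multiple of $B^2$. Taking split unions and adding trivial strands, we realize every subset of them as the set of corners of an $n$-braid, provided $n\geq2(B+1)B^2$. This gives the lower bound for large $n$. There are at least two shapes for every $n\geq2$, so it holds for all $n\geq2$ after decreasing $c$.

A shape is determined by its last slope and the jumps of its slope. By Proposition~\ref{basic}, the jump at $a/b$ is a multiple of $2b$ of absolute value at most $2n-2$. It is therefore zero for $b\geq n$, and has at most $3n/b$ possible values for $b<n$. The number of shapes is at most $n\prod_{b<n}(3n/b)^b\leq n\exp(3n^2)$.
\end{proof}

\end{document}
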